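\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bX}{\bm{X}}
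\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Master system for mean-field-type games]{Well-posedness of the master system and the convergence problem for mean-field-type games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove existence and uniqueness for the system of Bellman equations on the space of measures which describes the feedback equilibria of a non-zero-sum game between several infinite teams. The data are real-analytic, and either the horizon is short, or the idiosyncratic noise is large and the horizon is arbitrary. No monotonicity, potential or linear-quadratic structure is needed, and common noise is allowed. In the same regimes, the values and feedbacks of the closed-loop equilibria for teams of $N$ agents converge at the sharp rate $1/N$, and for the feedbacks the constant does not depend on the horizon. Analyticity cannot be weakened to smoothness: for two teams and generic $C^\infty$ terminal costs depending on one moment of each team, the feedbacks fail to converge uniformly, however short the horizon and however large the idiosyncratic noise. The positive results come from decay estimates of all orders for the finite Nash systems, which we obtain in a tensor product of Sobolev algebras.
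\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The master system for MFTG}
A \emph{mean-field-type game} (MFTG) is a competition between finitely many teams, each made of a continuum of cooperating agents. Such games model rival crowds, fleets and coalitions, see \cite{BFY, DTT}. Unlike a player in a mean field game (MFG), a team moves a whole distribution, and the other teams see this and react. Its feedback equilibria are therefore not described by a forward-backward system along one flow of measures. As Bensoussan, Huang and Lauri\`ere \cite{BHL} pointed out, one needs a system of PDEs on the space of measures.

We consider $K$ teams on the torus $\TT^d=(\R/2\pi\mathbb Z)^d$, and write $\cP$ for the set of $K$-tuples $m=(m^1,\dots,m^K)$ of probability measures on $\TT^d$. Team $k$ chooses a feedback $\alpha^k$. Its representative agent follows
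\begin{equation}\label{MKV}
dX^k_t=\alpha^k(t,X^k_t,m_t)\,dt+\sqrt{2\sigma}\,dB^k_t+\sqrt{2\sigma_0}\,dB^0_t,\qquad m^k_t=\mathrm{Law}(X^k_t\,|\,B^0),
\end{equation}
where $\sigma>0$, $\sigma_0\ge0$ and the Brownian motions are independent. The team minimizes
\[
\E\bigg[\int_0^T L^k\big(X_t^k,\alpha^k(t,X^k_t,m_t),m_t\big)\,dt+G^k(m_T)\bigg].
\]
With $H^k(y,p,m)=\sup_{a\in\R^d}\{-a\cdot p-L^k(y,a,m)\}$, the equilibrium values $U^k:[0,T]\times\cP\to\R$ should solve the \emph{master system}
\begin{equation}\label{MS}\tag{MS}
\begin{cases}
\displaystyle -\partial_tU^k-\cL U^k+\int_{\TT^d}H^k\big(y,D_{m^k}U^k(t,m,y),m\big)\,m^k(dy)\\[8pt]
\displaystyle\qquad+\sum_{l\ne k}\int_{\TT^d}D_pH^l\big(y,D_{m^l}U^l(t,m,y),m\big)\cdot D_{m^l}U^k(t,m,y)\,m^l(dy)=0,\\[8pt]
U^k(T,m)=G^k(m),\qquad k=1,\dots,K.
\end{cases}
\end{equation}
Here, writing $m(\cdot-y)$ for the translate of all $K$ measures by $y$,
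\[
\cL F(m)=\sigma\sum_{l=1}^K\int_{\TT^d}\mathrm{div}_yD_{m^l}F(m,y)\,m^l(dy)+\sigma_0\,\Delta_y\big[F(m(\cdot-y))\big]_{y=0}.
\]

\subsection*{The Nash system for finite teams}
Suppose now that team $l$ is a set $I_l$ of $N_l$ agents. We write $l(i)$ for the team of agent $i$, and set $N=\min_lN_l$. A configuration $\bx=(x^i)_i$ has empirical measures $m^l_{\bx}=N_l^{-1}\sum_{i\in I_l}\delta_{x^i}$. The agents follow
\[
dX^i_t=\alpha^i(t,\bX_t)\,dt+\sqrt{2\sigma}\,dB^i_t+\sqrt{2\sigma_0}\,dB^0_t,
\]
and team $k$ chooses $(\alpha^i)_{i\in I_k}$ to minimize the average of the costs of its members. The corresponding Nash system is
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\displaystyle-\partial_tu^k-\cL^Nu^k+\frac1{N_k}\sum_{i\in I_k}H^k(x^i,\sD_iu^k,m_{\bx})+\sum_{l\ne k}\sum_{i\in I_l}D_pH^l(x^i,\sD_iu^l,m_{\bx})\cdot D_iu^k=0,\\[8pt]
u^k(T,\bx)=G^k(m_{\bx}),\qquad k=1,\dots,K,
\end{cases}
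\end{equation}
where $D_i$ is the gradient in $x^i$ and
\[
\sD_i=N_{l(i)}D_i,\qquad \cL^N=\sigma\sum_i\Delta_i+\sigma_0\sum_{i,j}\tr D_{ij}.
\]
By It\^o's formula, a classical solution yields the closed-loop Nash equilibrium
\begin{equation}\label{feedback}
\alpha^i(t,\bx)=-D_pH^l\big(x^i,\sD_iu^l(t,\bx),m_{\bx}\big),\qquad i\in I_l .
\end{equation}

The two basic questions are whether \eqref{MS} has a solution, and whether the equilibria \eqref{feedback} converge to it. To our knowledge both have been open, even for short horizons, outside of cases which reduce to Riccati equations or to a single equation.

The difficulty lies in the last term of \eqref{MS}. The idiosyncratic noise acts on functions of $m$ as a \emph{first order} operator, and the common noise diffuses in only $d$ directions. So \eqref{MS} is essentially a first order system, coupled at top order. For example, take $K=2$, $H^k=|p|^2/2$ and $\sigma_0=0$. Formally linearizing, freezing coefficients and removing a transport term leaves
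\[
\partial_tv^1=q_2\cdot\nabla_2v^2,\qquad \partial_tv^2=q_1\cdot\nabla_1v^1,
\]
where $\nabla_l$ is the gradient in the state of team $l$, $q_2=D_{m^2}U^1$ and $q_1=D_{m^1}U^2$. This system is not hyperbolic as soon as each team's value depends on the other team.

\subsection*{Related literature}
\textit{Mean-field-type games.} Games between large coalitions appear in \cite{BFY}. The closest work to ours is \cite{BHL}. It derives the master equations formally, assuming that an equilibrium exists, and relates the linear-quadratic case to Riccati equations; finite teams are not treated. Fujii \cite{Fuj} constructs equilibria in which each team optimizes against a fixed flow of the others, and obtains approximate equilibria for finite teams. Open-loop linear-quadratic games are solved in \cite{MP}. In these formulations a team does not react to a deviation, so \eqref{MS} does not arise. Zero-sum games reduce to one Isaacs equation \cite{CP, Ave}. In discrete time, existence and approximate equilibria are studied in \cite{SKM, SSL, LL}.

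\smallskip
\noindent\textit{Master equations and the convergence problem.} For MFG, convergence of the Nash system was proved under monotonicity in \cite{CDLL}. Short time well-posedness of the MFG master equation needs only finitely many derivatives of the data, see \cite{CCP, MZZ}. For $K=1$, a smooth solution of \eqref{MS} gives the rate $1/N$ \cite{GPW}. One can also build a solution on the space of measures as a limit of finite-dimensional problems, using decay estimates on their derivatives. This technique is due to Gangbo and M\'esz\'aros \cite{GM} for a single Bellman equation, and to Cirant and Redaelli \cite{CR} and Jackson and M\'esz\'aros \cite{JM} for the Nash systems of MFG. We use it in Section \ref{sec.exist}. The estimates in those papers are of finite order and rest on convexity or semi-monotonicity, and we need different ones.

\smallskip
\noindent\textit{Non-hyperbolic systems.} Bressan and Shen found that the Hamilton--Jacobi systems of deterministic finite-dimensional games are typically not hyperbolic, see \cite{BS, Bre}. Our decreasing weight is a version of the shrinking radius in the abstract Cauchy--Kovalevskaya theorem \cite{Nis}. Banach algebra methods were applied to the forward-backward MFG system by Ambrose \cite{Amb}. To pass from linear to nonlinear instability we follow the scheme of Guo and Strauss \cite{GS}, see also \cite{Gre}. Here it has to be carried out in a dimension which tends to infinity.

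\subsection*{Main results and the ideas of the proofs}
The precise statements are Theorems \ref{thm.main} and \ref{thm.smooth}.

\begin{theorem}[Informal statement]
\leavevmode
\begin{enumerate}
\item Let $H$ and $G$ be real-analytic in $(p,m)$, and suppose that $T$ is small or $\sigma$ is large. Then \eqref{MS} has a unique analytic solution, and the values and feedbacks of the finite games converge to it at rate $1/N$.
\item For two teams with quadratic Hamiltonians, and generic smooth terminal costs depending on one moment of each team, the feedbacks do not converge uniformly. This holds for any given $T>0$ and $\sigma>0$.
\end{enumerate}
\end{theorem}

The second statement suggests that estimates involving finitely many derivatives cannot close. We therefore estimate derivatives of all orders at once.

\smallskip
\noindent\textit{Step 1: a smoothing estimate independent of $N$.} We put on $H^s(\TT^d)$ an algebra norm which is a small perturbation of the supremum norm, and take the projective tensor product over all agents. For symmetric functions, a bound in this norm forces derivatives in $q$ distinct agents to decay like $N^{-q}$, for every $q$. The heat flow dissipates the \emph{sum over all agents} of the norms of $D_iu$, at a rate independent of $N$. This controls arbitrary first order couplings, hyperbolic or not.

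\smallskip
\noindent\textit{Step 2: estimates for the Nash system.} Analytic functions of $m_{\bx}$ are bounded in the tensor algebra uniformly in $N$, however small their radius of analyticity. We prove this with the Cauchy--Leray formula. It follows that $u$ stays close to the expected terminal cost of the uncontrolled dynamics.

\smallskip
\noindent\textit{Step 3: existence and convergence.} Integrating $u$ against product measures gives polynomials in $m$ which are bounded on a fixed complex neighborhood of $\cP$. Their limit points solve \eqref{MS}. The linear estimate of Step 1 then gives uniqueness and the rate.

\smallskip
\noindent\textit{Step 4: smooth data.} An oscillation of the terminal cost at frequency $N$ grows like $e^{\Lambda N(T-t)}$. We compute the best exponent $\Lambda$, and show that a perturbation of size $N^{-M}$, for any $M$, changes the feedbacks by a fixed amount. Baire's theorem finishes the proof.

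\subsection*{Organization of the paper}
Section \ref{sec.statements} gives the assumptions and statements. Step 1 is carried out in Section \ref{sec.algebra}, Step 2 in Section \ref{sec.uniform}, Step 3 in Sections \ref{sec.exist} and \ref{sec.rate}, and Step 4 in Section \ref{sec.smooth}. Two technical results are proved in the appendices.

\section{Notation, assumptions and main results}\label{sec.statements}

\subsection{Notation}
Let $\lambda$ be the uniform probability measure on $\TT^d$, and let $\|\cdot\|_q$ be the norm of $L^q(\lambda)$. We also write $\lambda$ for $(\lambda,\dots,\lambda)\in\cP$. The tensor $D^jf$ of $j$-th derivatives carries its Euclidean norm, so that $\|D^jf\|_2^2=\sum_n|n|^{2j}|\hat f(n)|^2$.

Sobolev indices $s$ are always integers with $s>d$. Let $E_s$ be the Hilbert space of $K$-tuples $\nu$ of complex distributions of mass zero, with
\[
\|\nu\|_{-s}^2=\sum_{l=1}^K\sum_{n\neq0}|n|^{-2s}|\widehat{\nu^l}(n)|^2<\infty .
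\]
We regard a tuple $m$ of distributions of mass one as the point $m-\lambda$ of $E_s$. Then $\cP$ is a compact convex subset of $E_s$, and the induced topology is the weak one. Let $\Omega_{s,\delta}$ be the open $\delta$-neighborhood of $\cP$ in $E_s$. It is convex and increases with $s$. Let $\cH_{s,\delta}$ be the space of bounded holomorphic functions on $\Omega_{s,\delta}$, with the supremum norm. We refer to \cite{Muj} for holomorphic maps between Banach spaces.

Let $\nu_{l,y}\in E_s^d$ have $D_y\delta_y$ in its $l$-th slot and zero in the others. For $F\in\cH_{s,\delta}$ put
\[
D_{m^l}F(m,y)=dF(m)[\nu_{l,y}],\qquad R_lF(m)=\big\langle m^l,\;y\mapsto\tr d^2F(m)[\nu_{l,y},\nu_{l,y}]\big\rangle .
\]
On $\cP$, the first expression is the usual intrinsic derivative. The map $y\mapsto\nu_{l,y}$ is of class $C^r$ when $s\ge r+d+1$. Hence, by Cauchy's inequalities, for $d<r\le s-d-1$,
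\begin{equation}\label{cauchy}
\sup_{m\in\Omega_{s,\delta/2}}\|D_{m^l}F(m,\cdot)\|_{C^r}+\|R_lF\|_{\cH_{r,\delta/2}}\le C\|F\|_{\cH_{s,\delta}} .
\end{equation}
For $s\ge d+2$ and $m\in\cP$ we have
\begin{equation}\label{Ldirectional}
\cL F(m)=(\sigma+\sigma_0)\,dF(m)[\Delta m]+\sigma_0\sum_{a=1}^dd^2F(m)[\partial_am,\partial_am],
\end{equation}
and the chain rule gives
\begin{equation}\label{chain}
\sD_i[F(m_{\bx})]=D_{m^{l(i)}}F(m_{\bx},x^i),\qquad \cL^N[F(m_{\bx})]=\cL F(m_{\bx})+\sum_l\frac{\sigma}{N_l}R_lF(m_{\bx}).
\end{equation}
A function of $\bx$ is \emph{symmetric} if it is invariant under permutations within each team. We write $\ov u$ for the average of $u$ over all the space variables.

\subsection{Regularity assumptions}
\begin{assumption}[Analyticity]\label{ass}
Each $L^k$ is continuous, and superlinear in $a$ uniformly in $(y,m)$. For every $s$ and every $R>0$ there is $\delta>0$ such that:
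\begin{itemize}
\item $G^k$ is the restriction to $\cP$ of an element of $\cH_{s,\delta}$;
\item $(p,m)\mapsto H^k(\cdot,p,m)$ extends to a bounded holomorphic map, with values in $C^s(\TT^d)$, on the $\delta$-neighborhood of $\{p\in\R^d:|p|\le R\}\times\cP$ in $\CC^d\times E_s$.
\end{itemize}
\end{assumption}

\begin{remark}
For $G^k$ one may take any real-analytic function of finitely many integrals $\int\varphi\,d(m^{l_1}\otimes\dots\otimes m^{l_q})$ with smooth kernels $\varphi$. For $L^k$ one may take $c(y,m)|a-b(y,m)|^2+F(y,m)$, where $c>0$, $b$ and $F$ are real-analytic functions of finitely many smooth functions of $y$ and smooth convolutions $\varphi*m^l(y)$. This includes nonlocal congestion and aversion between teams. No analyticity in the space variable is needed.
\end{remark}

\subsection{Main results}
Set $s_*=3d+4$. An \emph{analytic solution} of \eqref{MS} is a map $U\in C([0,T];\cH_{s_*,\delta}^K)$, for some $\delta>0$, whose restriction to $[0,T]\times\cP$ is real, is $C^1$ in $t$, and satisfies \eqref{MS} pointwise. Solutions which agree on $[0,T]\times\cP$ are identified. The two regimes in our theorem are described by the single parameter
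\[
\kappa=\max\big\{\sigma,\sqrt{\sigma/T}\big\}.
\]

\begin{theorem}[Well-posedness and convergence for analytic data]\label{thm.main}
Let Assumption \ref{ass} hold. For any $T>0$, $\sigma>0$ and $\sigma_0\ge0$, the system \eqref{MS} has at most one analytic solution. Moreover, there are constants $\kappa_0,N_0,C$, depending only on $d,K,H,G$, such that the following holds when $\kappa\ge\kappa_0$.
\begin{enumerate}
\item The system \eqref{MS} has an analytic solution $U$.
\item For all team sizes with $N\ge N_0$, the system \eqref{NS} has a unique classical solution $u$, and for all $t,\bx,i,k$,
\begin{equation}\label{rate}
|u^k(t,\bx)-U^k(t,m_{\bx})|\le\frac{C\sigma(T-t)}N,\qquad |\sD_iu^k(t,\bx)-D_{m^{l(i)}}U^k(t,m_{\bx},x^i)|\le\frac CN .
\end{equation}
\end{enumerate}
\end{theorem}

Thus every $\sigma>0$ is allowed if $T\le\sigma/\kappa_0^2$, and every $T$ is allowed if $\sigma\ge\kappa_0$. The order $1/N$ is optimal, see Remark \ref{rmk.sharp}.

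\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold and let $U$ be an analytic solution. Then the feedbacks
\[
\hat\alpha^l(t,y,m)=-D_pH^l\big(y,D_{m^l}U^l(t,m,y),m\big)
\]
form a Nash equilibrium of the MFTG, among bounded feedbacks which are Lipschitz in $(y,m)$, and its values are $U$.

Suppose also that $\kappa\ge\kappa_0$ and $N\ge N_0$. Let $\bX$ be the equilibrium of the finite game, started from independent positions with laws $m_0^{l(i)}$. Let $\hat X^i$ solve \eqref{MKV} with feedback $\hat\alpha^{l(i)}$, and with the same initial position and noises as $X^i$. Then $\E[\sup_t|X^i_t-\hat X^i_t|]\le C'N^{-1/2}$, with $C'$ independent of $i$ and of the team sizes.
\end{corollary}

For the second theorem, fix a non-constant $\psi\in C^\infty(\TT^d;\R)$ and let $Q=[\min\psi,\max\psi]^2$. For $g$ in the Fr\'echet space $C^\infty(Q;\R^2)$, consider the game with
\begin{equation}\label{model}
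K=2,\quad N_1=N_2=N,\quad\sigma_0=0,\quad H^k=\tfrac12|p|^2,\quad G^k(m)=g^k\Big(\int\psi\,dm^1,\int\psi\,dm^2\Big).
\end{equation}

\begin{theorem}[Generic failure of convergence for smooth data]\label{thm.smooth}
Let $\sigma>0$ and $T>0$. For every $g$ outside a meager subset of $C^\infty(Q;\R^2)$ there are $\eta>0$, integers $N^{(n)}\to\infty$ and times $t_n\to T$ with the following property. For $N=N^{(n)}$, the Nash system for \eqref{model} has a unique classical solution on $[t_n,T]$, and
\[
\max_{i\in I_1}\|\alpha^i(t_n,\cdot)-\alpha^i(T,\cdot)\|_\infty\ge\eta .
\]
In particular, there is no $\eps>0$ and no continuous function $\hat\alpha$ on $[T-\eps,T]\times\TT^d\times\cP$ such that $\alpha^i(t,\bx)-\hat\alpha(t,x^i,m_{\bx})\to0$ as $N\to\infty$, uniformly in $t\in[T-\eps,T]$, $\bx$ and $i\in I_1$.
\end{theorem}

This theorem concerns uniform convergence of the feedbacks, which is what \eqref{rate} provides. It does not exclude weaker forms of convergence, and it does not assert that \eqref{MS} has no solution.

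\begin{remark}
Some condition linking $(\sigma,T)$ to the data is necessary in Theorem \ref{thm.main}, because of the usual symmetry breaking. Fix $\sigma$ and $T$, and take $K=d=1$, $\sigma_0=0$, $L=|a|^2/2$ and $G(m)=-A(\int\cos y\,dm)^2$. By uniqueness, an analytic solution is invariant under translation by $\pi$. So is the optimal flow starting from $\lambda$, and therefore $U(0,\lambda)\ge0$. But the feedback $-\sin y$ gives $\int\cos y\,dm_T>0$, and hence a negative cost when $A$ is large. For such $A$ there is no analytic solution.
\end{remark}

\section{Analysis of the heat flow in a tensor algebra}\label{sec.algebra}

In Sections \ref{sec.algebra}--\ref{sec.rate}, constants $c,C>0$ may depend on $d$, $K$, the data, and the parameters $s$ and $\rho$ below. Unless we say otherwise, they do not depend on the team sizes, on $\sigma,\sigma_0,T$, or on the parameter $\theta$.

\subsection{The norms}
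For $\rho\in(0,1]$ and $\theta\in[\frac12,1]$, define a norm on the complex space $H^s(\TT^d)$ by
\[
|f|_s=\sum_{j=0}^{s-1}\frac{\rho^j}{j!}\|D^jf\|_{q_j}+\theta\,\frac{\rho^s}{s!}\|D^sf\|_2,\qquad q_j=\begin{cases}\infty,&j\le s/2,\\ 2,&j>s/2.\end{cases}
\]
It is translation invariant and increasing in $\rho$. Set $\gamma_s=\rho^s/(2\,s!)$.

\begin{lemma}\label{lem.one}
We have $|1|_s=1$ and $|fg|_s\le|f|_s|g|_s$. There is $C_0$, depending only on $d$ and $s$, such that
\begin{equation}\label{sandwich}
\|f\|_\infty+\gamma_s\|D^sf\|_2\le|f|_s\le\|f\|_\infty+C_0\rho\|D^sf\|_2 .
\end{equation}
Moreover, whatever values of $\theta$ are used at the levels $s$ and $s+1$,
\begin{equation}\label{onestep}
\sum_a|\partial_af|_s\le C\|D^{s+1}f\|_2,\qquad |f|_s+c\sum_a|\partial_af|_s\le|f|_{s+1}.
\end{equation}
\end{lemma}

\begin{proof}
Pointwise, $|D^j(fg)|\le\sum_i\binom ji|D^if||D^{j-i}g|$. For $j\le s$, at least one of $i$ and $j-i$ is at most $s/2$, and both are if $j\le s/2$. Hence
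\[
\|D^j(fg)\|_{q_j}\le\sum_i\binom ji\|D^if\|_{q_i}\|D^{j-i}g\|_{q_{j-i}} .
\]
The weights $\omega_j$ in the norm satisfy $\omega_j\binom ji\le\omega_i\omega_{j-i}$, because $\theta\le1$. This proves the algebra property.

For $1\le j\le s/2$ we have $2(s-j)>d$, so $\|D^jf\|_\infty\le C\|D^sf\|_2$. Also $\|D^jf\|_2\le\|D^sf\|_2$ for $1\le j\le s$. This gives \eqref{sandwich}. Since $\|\partial_af\|_\infty\le C\|D^{s+1}f\|_2$, the first bound in \eqref{onestep} follows. Comparing term by term gives $|f|_s+\gamma_{s+1}\|D^{s+1}f\|_2\le|f|_{s+1}$, and hence the second bound.
\end{proof}

Let $\cA_s$ be the space of functions of $\bx$ for which
\[
\|u\|_s=\inf\bigg\{\sum_{n=1}^\infty\prod_i|f_{n,i}|_s\;:\;u(\bx)=\sum_{n=1}^\infty\prod_if_{n,i}(x^i)\bigg\}
\]
is finite, the products running over all agents. (For functions of $\bx$, a subscript $s$ always refers to this norm.) This is a quotient of a projective tensor power of $H^s$. By Lemma \ref{lem.one}, it is a separable Banach algebra, with $\|1\|_s=1$ and $\|u\|_\infty\le\|u\|_s\le\|u\|_{s+1}$. By Fourier series, $C^\infty$ embeds continuously in $\cA_s$. For fixed team sizes, $\rho$ and $\theta$ affect the norm but not the space, and the norm is continuous in $\theta$. A Fourier multiplier acting in one variable has norm on $\cA_s$ at most its norm for $|\cdot|_s$.

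For vectors and matrices we add the norms of the entries. In particular,
\[
\|Du\|_s=\sum_i\sum_{a=1}^d\|\partial_{i,a}u\|_s,\qquad\text{and}\qquad\|\sD_ju\|_s\le\|Du\|_s\quad\text{if $u$ is symmetric.}
\]

\begin{lemma}\label{lem.many}
The following hold for all team sizes.
\begin{enumerate}
\item[(i)] For $u\in\cA_{s+1}$, we have $c\|u-\ov u\|_s\le\|Du\|_s\le C\|u-\ov u\|_{s+1}$.
\item[(ii)] For smooth $u$ and $m\in\Omega_{s,\gamma_s}$, we have $|\langle\bigotimes_im^{l(i)},u\rangle|\le\|u\|_s$.
\item[(iii)] For all $i,j$, we have $\|F(x^i,x^j)\|_s\le C\|F\|_{C^{2s+2d+1}}$, with $C$ independent of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplying the second inequality in \eqref{onestep} over all agents gives
\[
c\sum_{i,a}|\partial_af_i|_s\prod_{j\ne i}|f_j|_s\le\prod_i|f_i|_{s+1}.
\]
Summing over a representation of $u-\ov u$ proves the upper bound. For the lower bound, number the agents and let $\Pi_i$ be the average in $x^i$, which is a contraction. Then
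\[
u-\ov u=\sum_i\Pi_1\cdots\Pi_{i-1}(1-\Pi_i)u,\qquad(1-\Pi_i)u=\sum_a(\Delta_i^{-1}\partial_{i,a})\,\partial_{i,a}u,
\]
and $\Delta^{-1}\partial_a$ is bounded for $|\cdot|_s$ by \eqref{sandwich}.

(ii) Write $m=m'+\nu$ with $m'\in\cP$ and $\|\nu\|_{-s}<\gamma_s$. By \eqref{sandwich}, $|\langle m^l,f\rangle|\le|f|_s$. The pairing can be computed term by term in any representation of $u$: this is clear for the Fourier truncations of the $m^l$, and it passes to the limit by dominated convergence.

(iii) Expand $F$ in a Fourier series and use $|e^{\ii n\cdot y}|_s\le1+C_0|n|^s$.
\end{proof}

\begin{remark}
Keeping all the terms of the product in the proof of (i) gives $\sum_Sc^{|S|}\|(\prod_{i\in S}D_i)u\|_\infty\le\|u\|_{s+1}$, where $S$ runs over all sets of agents. So for symmetric $u$ and distinct $i_1,\dots,i_q$,
\[
\|D_{i_1}\cdots D_{i_q}u\|_\infty\le C^qq!\,N^{-q}\|u\|_{s+1}.
\]
\end{remark}

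\subsection{The linear estimate}
From now on, a function of time $\tau\in[0,T]$ is measured at time $\tau$ with the weight
\[
\theta(\tau)=1-\frac{\tau}{2T}.
\]
Since $\cA_s$ is separable and embeds in the continuous functions, an $\cA_s$-valued function of $\tau$ which is continuous in $(\tau,\bx)$ is Borel measurable. Time integrals below are Bochner integrals.

\begin{proposition}\label{prop.linear}
There is $C_1$, depending only on $d,s,\rho$, with the following property. Let $T'\le T$, and let $z\in C([0,T'];\cA_{s+1}^J)$ be a classical solution of
\[
\partial_\tau z=\cL^Nz+\sum_{i,a}A_{i,a}\partial_{i,a}z+S,\qquad z(0)=0.
\]
Suppose that the $J\times J$ matrices $A_{i,a}$ and the source $S$ are continuous, with $\|A_{i,a}(\tau)\|_s\le M$ and $\|S(\tau)\|_s\le M'$ for all $i,a,\tau$. If $\kappa\ge C_1M$, then
\[
\|z(\tau)\|_s\le M'\tau,\qquad\|z(\tau)-\ov z(\tau)\|_s\le\frac{C_1M'}{\kappa}.
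\]
\end{proposition}

\begin{proof}
\textbf{Step 1: the free flow.} Let $P_\tau=e^{\tau\cL^N}$. We claim that, for $0\le\tau'\le\tau\le T$,
\begin{equation}\label{smoothing}
\|P_{\tau-\tau'}u\|_{s,\theta(\tau)}+c\kappa\int_{\tau'}^\tau\|DP_{r-\tau'}u\|_{s,\theta(r)}\,dr\le\|u\|_{s,\theta(\tau')} .
\end{equation}
First take a non-constant $f\in H^s(\TT^d)$, and put $f(r)=e^{\sigma(r-\tau')\Delta}f$. For $r>\tau'$ let $b_0=\|D^sf(r)\|_2$ and $b_1=\|D^{s+1}f(r)\|_2\ge b_0$. Then $b_0'=-\sigma b_1^2/b_0$, so
\[
\frac d{dr}(\theta b_0)\le-\frac12\Big(\frac{b_0}T+\frac{\sigma b_1^2}{b_0}\Big)\le-\frac\kappa2\,b_1 .
\]
The other terms of the norm do not increase. By \eqref{onestep}, the function $r\mapsto|f(r)|_{s,\theta(r)}$ is nonincreasing, and its derivative is at most $-c\kappa\sum_a|\partial_af(r)|_{s,\theta(r)}$ almost everywhere. The same is true for constant $f$.

It follows that $r\mapsto\prod_i|f_i(r)|_{s,\theta(r)}$ is nonincreasing, with derivative at most
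\[
-c\kappa\sum_{i,a}|\partial_af_i(r)|_{s,\theta(r)}\prod_{j\ne i}|f_j(r)|_{s,\theta(r)} .
\]
Integrating in $r$ and summing over a representation of $u$ gives \eqref{smoothing} when $\sigma_0=0$. The common noise composes the semigroup with an average of translations. This is a contraction which commutes with derivatives, so \eqref{smoothing} holds in general.

\textbf{Step 2: absorbing the first order terms.} By Duhamel's formula, \eqref{smoothing} and Fubini's theorem,
\[
\|z(\tau)\|_s+c\kappa\int_{\tau'}^\tau\|Dz\|_s\,dr\le\|z(\tau')\|_s+\int_{\tau'}^\tau\big(M\|Dz\|_s+M'\big)\,dr .
\]
If $c\kappa\ge4M$, taking $\tau'=0$ gives the first bound. The function $z-\ov z$ satisfies the same inequality with $2M$ and $2M'$, since subtracting the mean at most doubles the norm of a source. By Lemma \ref{lem.many}(i), the continuous function $\phi=\|z-\ov z\|_s$ therefore satisfies
\[
\phi(\tau)+c'\kappa\int_{\tau'}^\tau\phi\,dr\le\phi(\tau')+2M'(\tau-\tau'),\qquad\phi(0)=0.
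\]
If $\phi(\tau)>2M'/(c'\kappa)$, take for $\tau'$ the last earlier time at which $\phi=2M'/(c'\kappa)$. The inequality then gives $\phi(\tau)\le\phi(\tau')$, a contradiction.
\end{proof}

\subsection{Composition with the empirical measure}
The next result is the reason for the small parameter $\rho$. It is proved in Appendix \ref{app.comp}.

\begin{proposition}\label{prop.comp}
Let $s'\ge s+d+1$ and $\delta>0$. There are $\rho_0>0$ and $C$, depending only on $d,K,s,s',\delta$, such that the following holds for $\rho\le\rho_0$. If $\Phi:\Omega_{s',\delta}\to\cA_s$ is bounded and holomorphic, then $\bx\mapsto\Phi(m_{\bx})(\bx)$ belongs to $\cA_s$, with norm at most $C\sup_m\|\Phi(m)\|_s$.
\end{proposition}

In particular, $\|F(m_{\bx})\|_s\le C\|F\|_{\cH_{s',\delta}}$ for scalar $F$.

\section{Uniform in $N$ estimates for the Nash system}\label{sec.uniform}

Assumption \ref{ass} is in force until the end of Section \ref{sec.rate}. We reverse time, setting $\tau=T-t$, and keep the names $u$ and $U$.

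For $p=(p^1,\dots,p^K)\in(\R^d)^K$, let $h^l(y,p,m)\in\R^K$ have $l$-th component $H^l(y,p^l,m)$, and $k$-th component $D_pH^l(y,p^l,m)\cdot p^k$ for $k\ne l$. The two systems become
\begin{align*}
\partial_\tau u&=\cL^Nu-\sum_i\frac1{N_{l(i)}}h^{l(i)}(x^i,\sD_iu,m_{\bx}),& u(0)&=G(m_{\bx}),\\
\partial_\tau U&=\cL U-\sum_l\int h^l(y,D_{m^l}U,m)\,m^l(dy),& U(0)&=G.
\end{align*}

\subsection{Preliminaries}
The map $m\mapsto(e^{\sigma\tau\Delta}m)(\cdot-y)$ is a linear contraction of $E_s$ which preserves $\cP$. So it preserves each $\Omega_{s,\delta}$, and
\[
V(\tau,m)=\E\Big[G\big((e^{\sigma\tau\Delta}m)(\cdot-\sqrt{2\sigma_0}B^0_\tau)\big)\Big]
\]
satisfies $\|V(\tau)\|_{\cH_{s,\delta}}\le\|G\|_{\cH_{s,\delta}}$. Since $s$ is arbitrary, $V(\tau,m_{\bx})$ is smooth in $(\tau,\bx)$, and $\partial_\tau V=\cL V$ on $\cP$. The contractions above depend continuously on $(\tau,y)$ as operators from $E_s$ to $E_{s+2}$. Hence $V$ is continuous in $\tau$ with values in $\cH_{s,\delta}^K$, for small $\delta$.

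Define
\[
w=u-V(\tau,m_{\bx}),\qquad f^l(\tau,y,p,m)=h^l\big(y,D_{m^l}V(\tau,m,y)+p,m\big).
\]
By \eqref{chain}, the Nash system is equivalent to
\begin{equation}\label{eq.w}
\partial_\tau w=\cL^Nw-\sum_i\frac1{N_{l(i)}}f^{l(i)}(\tau,x^i,\sD_iw,m_{\bx})+\sum_l\frac\sigma{N_l}R_lV(\tau,m_{\bx}),\qquad w(0)=0 .
\end{equation}

\begin{lemma}\label{lem.coeff}
For each $s$ there are $\rho_s,\eta_s,M_s>0$, depending only on $s$ and the data, with the following property. Let $\rho\le\rho_s$, and let $z\in\cA_s^{Kd}$ satisfy $\|z\|_s\le\eta_s$. Then, for all $\tau,i,j,l,l'$, the functions
\begin{gather*}
(f^l,\,D_pf^l,\,D_yf^l)(\tau,x^i,z(\bx),m_{\bx}),\qquad D_{m^{l'}}f^l(\tau,x^i,z(\bx),m_{\bx},x^j),\\
V(\tau,m_{\bx}),\qquad R_lV(\tau,m_{\bx}),\qquad D_{m^{l'}}R_lV(\tau,m_{\bx},x^j)
\end{gather*}
have norm at most $M_s$ in $\cA_s$.
\end{lemma}

\begin{proof}
All bounds in this proof are uniform in $\tau,\sigma,\sigma_0$. Fix a large $r$. By \eqref{cauchy}, for small $\delta$ the map $m\mapsto D_{m^l}V(\tau,m,\cdot)\in C^r$ is holomorphic, bounded and Lipschitz on $\Omega_{r,\delta}$. It is real on $\cP$. After decreasing $\delta$, the values $D_{m^l}V+p$, for $m\in\Omega_{r,\delta}$ and $p$ in the polydisc of radius $\delta$, are as close as we like to a fixed real ball. By Assumption \ref{ass} and the chain rule, $(p,m)\mapsto f^l(\tau,\cdot,p,m)\in C^r$ is then bounded and holomorphic on this set.

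Take $r$ large enough and apply Cauchy's inequalities again. Each function in the statement then has the form $F(z(\bx),m_{\bx})(x^i,x^j)$, where $F$ is bounded and holomorphic, with values in $C^{2s+2d+1}(\TT^d\times\TT^d)$, on the product of a polydisc of radius $\delta'$ and $\Omega_{s+d+1,\delta'}$. Write $F(p,m)=\sum_\beta F_\beta(m)p^\beta$. By Lemma \ref{lem.many}(iii), $\|F_\beta(m)(x^i,x^j)\|_s\le C(\delta')^{-|\beta|}$. So if $\|z\|_s\le\delta'/2$, the series $\sum_\beta F_\beta(m)(x^i,x^j)z^\beta$ defines a bounded holomorphic function of $m$ with values in $\cA_s$. Proposition \ref{prop.comp} finishes the proof.
\end{proof}

\subsection{The main estimate}
For fixed team sizes, \eqref{NS} is a semilinear, uniformly parabolic system on a torus, with smooth data. We use the following standard facts, see \cite[Chapter 15]{Tay}. It has a unique local classical solution. This solution is smooth, depends continuously on the data, and continues as long as its gradient stays bounded. By uniqueness, it is symmetric.

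Fix $s_0=s_*+2$ and $\rho=\rho_{s_0}$.

\begin{proposition}\label{prop.apriori}
If $\kappa$ and $N$ are larger than constants depending only on the data, then $u$ exists on $[0,T]$, and
\begin{gather}
\max_j\|\sD_jw\|_{s_0}+\|w-\ov w\|_{s_0}\le C\Big(\frac1\kappa+\frac1N\Big),\label{apriori}\\
\|\partial_\tau w\|_{s_*}+\max_j\|\partial_\tau\sD_ju\|_\infty\le C(1+\sigma+\sigma_0).\label{time}
\end{gather}
\end{proposition}

\begin{proof}
Set $z_j=\sD_jw$, and apply $\sD_j$ to \eqref{eq.w}. Since $N_{l(i)}^{-1}\sD_jz_i=D_iz_j$, we obtain
\[
\partial_\tau z_j=\cL^Nz_j-\sum_iD_pf^{l(i)}(\tau,x^i,z_i,m_{\bx})\,D_iz_j+S_j,\qquad z_j(0)=0,
\]
where
\begin{align*}
S_j={}&-D_yf^{l(j)}(\tau,x^j,z_j,m_{\bx})-\sum_i\frac1{N_{l(i)}}D_{m^{l(j)}}f^{l(i)}(\tau,x^i,z_i,m_{\bx},x^j)\\
&+\sum_l\frac\sigma{N_l}D_{m^{l(j)}}R_lV(\tau,m_{\bx},x^j).
\end{align*}
Let $[0,T']$ be an interval of existence on which $\max_j\|z_j\|_{s_0}\le\eta_{s_0}$. By Lemma \ref{lem.coeff}, the first order coefficients have norm at most $C$ on this interval, and $\|S_j\|_{s_0}\le C(1+\sigma/N)$. Also $\ov{z_j}=0$. For large $\kappa$, Proposition \ref{prop.linear} and the inequality $\sigma\le\kappa$ give
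\[
\|z_j\|_{s_0}\le\frac C\kappa\Big(1+\frac\sigma N\Big)\le C\Big(\frac1\kappa+\frac1N\Big)\quad\text{on }[0,T'].
\]
For large $\kappa$ and $N$, this is at most $\eta_{s_0}/2$. By continuity, the bound holds on the whole interval of existence. It controls the gradient, so this interval is $[0,T]$. Since $\|Dw\|_{s_0}=\sum_iN_{l(i)}^{-1}\|z_i\|_{s_0}$, Lemma \ref{lem.many}(i) completes the proof of \eqref{apriori}.

Applying Lemma \ref{lem.many}(i) twice gives $\|\cL^N\phi\|_{s_*}\le C(\sigma+\sigma_0)\|\phi-\ov\phi\|_{s_0}$. We use this for $\phi=w$ and for $\phi=u=w+V(\tau,m_{\bx})$. The equations for $w$ and $u$, with Lemma \ref{lem.coeff}, then bound $\|\partial_\tau w\|_{s_*}$ and $\|\partial_\tau u\|_{s_*}$ by $C(1+\sigma+\sigma_0)$. Finally, symmetry gives $\|\sD_j\partial_\tau u\|_\infty\le\|D\partial_\tau u\|_{s_*-1}\le C\|\partial_\tau u\|_{s_*}$.
\end{proof}

\section{Existence via compactness}\label{sec.exist}

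Choose $\delta_*\le\gamma_{s_*}$, depending only on the data, so small that $V$ is continuous with values in $\cH^K_{s_*,\delta_*}$.

\begin{proposition}\label{prop.exist}
For $\kappa$ as in Proposition \ref{prop.apriori}, the master system has an analytic solution $U=V+W$, with $W\in C([0,T];\cH^K_{s_*,\delta_*})$ and
\begin{equation}\label{Wsmall}
\sup_{\tau}\|W(\tau,\cdot)-W(\tau,\lambda)\|_{\cH_{s_*,\delta_*}}\le C/\kappa .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: extracting a limit.} Let all teams have size $N$, and let $w^N$ be the solution of \eqref{eq.w}. Define the polynomials
\[
W^N(\tau,m)=\Big\langle\bigotimes_im^{l(i)},w^N(\tau)\Big\rangle .
\]
By Lemma \ref{lem.many}(ii) and \eqref{time}, the maps $\tau\mapsto W^N(\tau)\in\cH^K_{s_*,\delta_*}$ vanish at $0$ and are Lipschitz, uniformly in $N$. By Cauchy's inequalities, the $W^N$ are also locally Lipschitz in $m$, uniformly in $N$.

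Since $E_{s_*}$ is separable, a subsequence converges at every point of $[0,T]\times\Omega_{s_*,\delta_*}$. The limit $W$ is holomorphic in $m$, and is Lipschitz in $\tau$ with values in $\cH^K_{s_*,\delta_*}$. By Cauchy's formula, first and second derivatives in fixed directions converge as well, with uniform bounds on $\cP$. In view of \eqref{Ldirectional}, $D_{m^l}W^N\to D_{m^l}W$ and $\cL W^N\to\cL W$ on $\cP$, pointwise and boundedly. Since $W^N(\tau,\lambda)=\ov{w^N}(\tau)$, the bound \eqref{Wsmall} follows from \eqref{apriori} and Lemma \ref{lem.many}(ii).

\textbf{Step 2: the limit equation.} Fix $m\in\cP$, and let $\bX$ have independent coordinates with laws $m^{l(i)}$. Choose one agent $j_l$ in each team. From the definition of $W^N$ and the symmetry of $w^N$,
\[
\E[\cL^Nw^N(\tau,\bX)]=\cL W^N(\tau,m),\qquad\E[\sD_{j_l}w^N(\tau,\bX)\,|\,X^{j_l}]=D_{m^l}W^N(\tau,m,X^{j_l}).
\]
Taking expectations in \eqref{eq.w} therefore gives
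\begin{equation}\label{averaged}
W^N(\tau,m)=\int_0^\tau\Big(\cL W^N(r,m)-\sum_l\E\big[f^l(r,X^{j_l},\sD_{j_l}w^N(r,\bX),m_{\bX})\big]\Big)dr+O(\sigma T/N).
\end{equation}

By \eqref{apriori} and Lemma \ref{lem.many}(i), $\sum_i\|D_i\sD_jw^N\|_\infty\le C$. By symmetry, each term with $i\ne j$ is at most $C/(N-1)$. The Efron--Stein inequality yields
\[
\E\big|\sD_{j_l}w^N(r,\bX)-D_{m^l}W^N(r,m,X^{j_l})\big|^2\le C\sum_{i\neq j_l}\|D_i\sD_{j_l}w^N\|_\infty^2\le C/N .
\]
Also $m_{\bX}\to m$ in probability. By dominated convergence in \eqref{averaged},
\begin{equation}\label{eq.W}
W(\tau,m)=\int_0^\tau\Big(\cL W(r,m)-\sum_l\int f^l\big(r,y,D_{m^l}W(r,m,y),m\big)\,m^l(dy)\Big)dr .
\end{equation}
The integrand is continuous in $(r,m)$. So $W$ is $C^1$ in time on $\cP$, and $V+W$ solves the master system.
\end{proof}

\section{Uniqueness and the rate of convergence}\label{sec.rate}

We now work at the lower level $s_1=d+2$, with a smaller value of $\rho$. Note that $s_*-d-1=s_1+d+1$. So \eqref{cauchy} and Proposition \ref{prop.comp} show that, for $\rho$ small depending on $\delta$,
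\begin{equation}\label{lowlevel}
\|F(m_{\bx})\|_{s_1+1}+\|R_lF(m_{\bx})\|_{s_1}\le C_\delta\|F\|_{\cH_{s_*,\delta}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Existence for \eqref{MS} and \eqref{NS} was shown in Propositions \ref{prop.exist} and \ref{prop.apriori}.

\textbf{Step 1: the rate.} Fix $\rho\le\min\{\rho_{s_0},\rho_{s_1}\}$ such that \eqref{lowlevel} holds with $\delta=\delta_*$. This choice depends only on the data. Put $\widetilde w(\tau,\bx)=W(\tau,m_{\bx})$. By symmetry, Lemma \ref{lem.many}(i), \eqref{lowlevel} and \eqref{Wsmall},
\[
\|\sD_i\widetilde w\|_{s_1}+\|R_lW(\tau,m_{\bx})\|_{s_1}\le C/\kappa .
\]
The norms increase with $s$ and $\rho$, so \eqref{apriori} gives $\|\sD_iw\|_{s_1}\le C(\kappa^{-1}+N^{-1})$. After enlarging $\kappa_0$ and $N_0$, both $\sD_iw$ and $\sD_i\widetilde w$ have norm at most $\eta_{s_1}$.

The error $e=w-\widetilde w=u-U(\tau,m_{\bx})$ belongs to $C([0,T];\cA_{s_1+1}^K)$ by \eqref{lowlevel}. By \eqref{eq.w}, \eqref{eq.W} and \eqref{chain}, it solves
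\begin{equation}\label{eq.e}
\partial_\tau e=\cL^Ne+\sum_iA_iD_ie+\sum_l\frac\sigma{N_l}R_lU(\tau,m_{\bx}),\qquad e(0)=0,
\end{equation}
where
\[
A_i=-\int_0^1D_pf^{l(i)}\big(\tau,x^i,r\,\sD_iw+(1-r)\sD_i\widetilde w,m_{\bx}\big)\,dr .
\]
Lemma \ref{lem.coeff} gives $\|A_i\|_{s_1}\le M_{s_1}$, and the source has norm at most $C\sigma/N$. Enlarging $\kappa_0$ once more, we obtain from Proposition \ref{prop.linear}
\[
\|e(\tau)\|_{s_1}\le\frac{C\sigma\tau}N,\qquad\|e(\tau)-\ov e(\tau)\|_{s_1}\le\frac{C\sigma}{\kappa N}\le\frac CN .
\]
Since $e$ is symmetric, $\|\sD_ie\|_\infty\le\|De\|_{s_1-1}\le C\|e-\ov e\|_{s_1}$. This proves \eqref{rate}.

\textbf{Step 2: uniqueness.} Let $\sigma,\sigma_0,T$ be arbitrary, and let $U,U'$ be analytic solutions. In this step, constants may depend on all of these. The difference $Y=U-U'$ solves
\[
\partial_\tau Y=\cL Y+\sum_l\int A^l(\tau,y,m)D_{m^l}Y(\tau,m,y)\,m^l(dy),
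\]
where
\[
A^l=-\int_0^1D_ph^l\big(y,rD_{m^l}U+(1-r)D_{m^l}U',m\big)\,dr .
\]
As in the proof of Lemma \ref{lem.coeff}, for small $\delta$ the map $m\mapsto A^l(\tau,\cdot,m)\in C^{s_1}$ is holomorphic and bounded on $\Omega_{s_*,\delta}$, uniformly in $\tau$. For small $\rho$, Proposition \ref{prop.comp} gives $\|A^{l(i)}(\tau,x^i,m_{\bx})\|_{s_1}\le M$, for some $M$ independent of $\tau$ and $N$.

By \eqref{chain} and \eqref{lowlevel}, $Y(\tau,m_{\bx})$ solves the system of Proposition \ref{prop.linear} with these coefficients, and with a source of norm $O(1/N)$. Apply that proposition with $T$ replaced by a horizon $T_1\le T$ such that $\sqrt{\sigma/T_1}\ge C_1M$. We get $|Y(\tau,m_{\bx})|\le C/N$ on $[0,T_1]$. Letting $N\to\infty$ gives $Y=0$ on $[0,T_1]\times\cP$. The same $T_1$ works from any starting time, so $Y=0$ on $[0,T]\times\cP$.
\end{proof}

\begin{remark}\label{rmk.sharp}
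Take equal team sizes and average \eqref{eq.e} in space. Since $\|De\|_{s_1-1}\le C\sigma\tau/N$, the law of large numbers gives
\[
\limsup_{N\to\infty}\Big|N\ov e(\tau)-\sigma\int_0^\tau\sum_lR_lU(r,\lambda)\,dr\Big|\le C\sigma\tau^2 .
\]
So the error in the values is exactly of order $1/N$, for small $\tau>0$, whenever $\sum_lR_lG(\lambda)\ne0$. An example is $G^1(m)=(\int\cos y_1\,dm^1)^2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the original time variable. The feedbacks $\hat\alpha^l$ are bounded and Lipschitz in $y$. They are Lipschitz in $m$ for $\|\cdot\|_{-s_*}$, and hence for the $1$-Wasserstein distance. Suppose that team $k$ uses a bounded Lipschitz feedback $\beta$, while the others use $\hat\alpha^l$. It\^o's formula for conditional laws \cite[Section 4.3]{CD} and \eqref{MS} give
\[
\frac d{dt}\E[U^k(t,m_t)]=\E\int\big(H^k(y,D_{m^k}U^k,m_t)+\beta\cdot D_{m^k}U^k\big)\,dm^k_t\ge-\E\int L^k(y,\beta,m_t)\,dm_t^k,
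\]
with equality for $\beta=\hat\alpha^k$. This proves the first claim.

By \eqref{rate}, $|\alpha^i(t,\bx)-\hat\alpha^{l(i)}(t,x^i,m_{\bx})|\le C/N$. Therefore
\[
|X^i_t-\hat X^i_t|\le C\int_0^t\Big(\frac1N+|X^i_r-\hat X^i_r|+\sum_j\frac{|X^j_r-\hat X_r^j|}{N_{l(j)}}+\|m_{\hat{\bX}_r}-m_r\|_{-s_*}\Big)dr .
\]
The $\hat X^j$ are independent given $B^0$, and $E_{s_*}$ is a Hilbert space, so $\E\|m_{\hat{\bX}_r}-m_r\|_{-s_*}^2\le C/N$. Gronwall's lemma gives the second claim.
\end{proof}

\section{The case of smooth data}\label{sec.smooth}

We now consider the game \eqref{model}, again in the time $\tau=T-t$. Set
\[
\zeta_l(m)=\int\psi\,dm^l,\qquad a_l(m)=\int|D\psi|^2dm^l,\qquad\Lambda(g)=\frac1{8\sigma}\max_{m\in\cP}\big|\partial_2g^1(\zeta)\,\partial_1g^2(\zeta)\big|\sqrt{a_1a_2}.
\]
The sets
\[
\cO_q=\{g:\|g\|_{C^1}<q,\ \Lambda(g)>1/q\},\qquad q\in\mathbb N,
\]
are open. Their union is dense, because $a_l(\lambda)>0$ and we can add a small linear function to $g$. The main step is the following proposition.

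\begin{proposition}\label{prop.unstable}
For each $q$ there is $\eps_q>0$ with the following property. Let $g\in\cO_q$ be a polynomial and let $M\in\mathbb N$. For all large $N$ there are $g_N\in C^\infty(Q;\R^2)$ and $\tau_N>0$, with $\|g_N-g\|_{C^M}\to0$ and $\tau_N\to0$, such that the solution of the Nash system with data $g_N$ exists on $[0,\tau_N]$ and
\[
\max_{i\in I_1}\|\alpha^i(\tau_N,\cdot)-\alpha^i(0,\cdot)\|_\infty>\eps_q .
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm.smooth}]
Let $\cG_{q,n}$ be the set of $g\in\cO_q$ such that, for some $N\ge n$ and some $\tau<\min\{T,1/n\}$, the solution exists on $[0,\tau]$ and $\max_{i\in I_1}\|\alpha^i(\tau)-\alpha^i(0)\|_\infty>\eps_q$. This set is open, by continuous dependence on the data at fixed $N$. It is dense in $\cO_q$, by Proposition \ref{prop.unstable} and the density of polynomials.

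So each $\cO_q\setminus\cG_{q,n}$ is nowhere dense, and so is the complement of $\bigcup_q\cO_q$. A function $g$ outside all these sets lies in $\bigcap_n\cG_{q,n}$ for some $q$. This is the first claim. The second follows because a continuous function on $[T-\eps,T]\times\TT^d\times\cP$ is uniformly continuous.
\end{proof}

From now on we fix $q$, a polynomial $g\in\cO_q$ and $M$, and write $\Lambda=\Lambda(g)$. The dependence of the constants matters. We write $c,C$ for constants depending only on $q,\sigma,\psi$, and $C_g$ for constants which may also depend on $g$ and $M$. The threshold for ``large $N$'' may depend on all of these.

\subsection{The rescaled equation}
The polynomial data satisfy Assumption \ref{ass}. By Proposition \ref{prop.apriori}, for large $N$ the corresponding solution $u$ exists on a time interval independent of $N$, and $\|\partial_\tau\sD_iu\|_\infty\le C_g$ there. We look for another solution of the form
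\[
u(\tau,\bx)+N^{-1}v(r,\by),\qquad r=N\tau,\quad\by=\sqrt N\,\bx .
\]
Let $\nabla$ and $\Delta$ act in $\by\in\R^{2Nd}$, and let $\nabla_l$ be the part of $\nabla$ belonging to team $l$. All vectors now carry Euclidean norms. Put
\[
p^k_l=N^{-1/2}(\sD_iu^k)_{i\in I_l},\qquad e_l=N^{-1/2}(D\psi(x^i))_{i\in I_l}.
\]
Then $|e_l|^2=a_l(m_{\bx})$. At $\tau=0$ we have $p^k_l=\partial_lg^k(\zeta(m_{\bx}))\,e_l$, and $|p^k_l(\tau)-p^k_l(0)|\le C_g\tau$.

With $k'=3-k$, subtracting the two Nash systems gives
\[
\partial_rv^k=\sigma\Delta v^k-\sum_{l}p^l_l\cdot\nabla_lv^k-p^k_{k'}\cdot\nabla_{k'}v^{k'}-\tfrac12|\nabla_kv^k|^2-\nabla_{k'}v^{k'}\cdot\nabla_{k'}v^k .
\]
Let $\cM$ be the linear part of the right-hand side, with its coefficients taken at $\tau=0$. Then
\begin{equation}\label{eq.v}
|\partial_rv-\cM v|\le C_g\frac rN|\nabla v|+C|\nabla v|^2 .
\end{equation}

For $m\in\cP$ and $\xi\in\R^2$, the off-diagonal part of $\cM$ at frequency $\xi$, in the directions of $e_1$ and $e_2$, has symbol
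\[
J_m(\xi)=-\ii\begin{pmatrix}0&\partial_2g^1\sqrt{a_2}\,\xi_2\\ \partial_1g^2\sqrt{a_1}\,\xi_1&0\end{pmatrix}.
\]
We have $J_m(\xi)^2=\mu^2I$ with $\mu^2=-\partial_2g^1\partial_1g^2\sqrt{a_1a_2}\,\xi_1\xi_2$. Hence $|\mu|\le2\sqrt{\sigma\Lambda}\,|\xi|$, and
\begin{equation}\label{symbol}
e^{rJ_m(\xi)}=\cosh(r\mu)I+\frac{\sinh(r\mu)}\mu J_m(\xi),\qquad|\mu|-\sigma|\xi|^2\le\Lambda-\big(\sqrt\sigma|\xi|-\sqrt\Lambda\big)^2 .
\end{equation}
The next lemma shows that $\Lambda$ also bounds the growth for the variable coefficient operator. It is proved in Appendix \ref{app.growth}.

\begin{lemma}\label{lem.growth}
For each $\eps>0$ there is $C_\eps$, depending only on $\eps,q,\sigma,\psi$, such that for all large $N$, all $r>0$ and all continuous periodic $f$,
\[
\|\nabla e^{r\cM}f\|_\infty\le C_\eps(1+r^{-1/2})\,e^{(\Lambda+\eps)r}\|f\|_\infty .
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop.unstable}}
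\textbf{Step 1: a growing mode.} Let $m_*$ attain the maximum in the definition of $\Lambda$. Since $g\in\cO_q$, we have $a_l(m_*)\ge c$. For $\beta\in\R^2$, put $\xi(m)=(\beta_1\sqrt{a_1(m)},\beta_2\sqrt{a_2(m)})$. Choose $\beta$ so that $|\xi_l(m_*)|^2=\Lambda/(2\sigma)$ for $l=1,2$, with signs such that $\mu^2>0$ at $m_*$. Then $|\beta|\le C$, and at $m_*$ we have $\sigma|\xi|^2=\Lambda$ and $\mu=2\Lambda$.

Let $\varphi=N\beta\cdot\zeta(m_{\bx})$. Then $\nabla_l\varphi=\beta_le_l$ and $\Delta\varphi=\sum_l\beta_l\int\Delta\psi\,dm^l_{\bx}$. So for a constant vector $v_0$ we have $\cM(e^{\ii\varphi}v_0)=e^{\ii\varphi}A(m_{\bx})v_0$, where
\[
A(m)=\big(-\sigma|\xi(m)|^2+\ii\,\omega(m)\big)I+J_m(\xi(m)),\qquad\omega=\sum_l\beta_l\Big(\sigma\int\Delta\psi\,dm^l-a_l\,\partial_lg^l\Big)\in\R .
\]
We claim that
\begin{equation}\label{expA}
|e^{rA(m)}|\le Ce^{\Lambda r}\qquad\text{for all }m\in\cP,\ r\ge0 .
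\end{equation}
If $|\mu|\ge\Lambda/2$, this follows directly from \eqref{symbol}. Otherwise \eqref{symbol} gives the bound $C(1+r)e^{\Lambda r/2}$, which is enough because $\Lambda>1/q$.

The matrix $A$ is a polynomial in the integrals of $\psi$, $|D\psi|^2$ and $\Delta\psi$ against $m^1$ and $m^2$. At $m=m_{\bx}$, each of these six integrals has gradient and Laplacian in $\by$ of size $O(1/N)$. By Duhamel's formula for derivatives of the matrix exponential, and by \eqref{expA},
\[
|\nabla e^{rA(m_{\bx})}|+|\Delta e^{rA(m_{\bx})}|\le C_g(1+r)^2N^{-1}e^{\Lambda r}.
\]
Hence the function $\Psi(r,\by)=e^{\ii\varphi}e^{rA(m_{\bx})}(1,0)^\top$ satisfies
\begin{equation}\label{approx}
|\partial_r\Psi-\cM\Psi|+|\nabla\Psi-\ii\,\Psi\otimes\nabla\varphi|\le C_g(1+r)^2N^{-1}e^{\Lambda r}.
\end{equation}

Let $\eta\in(0,1]$ be a constant to be chosen. Put $\epsilon(r)=N^{-M}e^{\Lambda r}$, and define $r_N$ by $\epsilon(r_N)=\eta$. Then $r_N\le(M/\Lambda)\log N$. For large $N$, \eqref{expA} and \eqref{approx} give $|\nabla\Psi|\le Ce^{\Lambda r}$ on $[0,r_N]$.

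By sampling from $m_*$, we can find a configuration $\bx_*$ at which the six integrals are within $CN^{-1/2}$ of their values at $m_*$. Duhamel's formula gives
\[
|e^{rA(m_{\bx_*})}-e^{rA(m_*)}|\le C_g\,rN^{-1/2}e^{\Lambda r}.
\]
The upper left entry of $e^{rA(m_*)}$ has modulus $e^{-\Lambda r}\cosh(2\Lambda r)\ge\frac12e^{\Lambda r}$. Also $|\nabla_1\varphi|\ge c$ at $\by_*=\sqrt N\bx_*$. So for large $N$, one of the real and imaginary parts of $\Psi$, which we call $\Psi_0$, satisfies
\begin{equation}\label{lower}
|\nabla_1\Psi_0^1(r_N,\by_*)|\ge c_1e^{\Lambda r_N}.
\end{equation}
Here $c_1\in(0,1]$ depends only on $q,\sigma,\psi$.

\textbf{Step 2: the nonlinear solution.} Take $v(0)=N^{-M}\Psi_0(0)$. This corresponds to the terminal data
\[
g_N(\zeta)=g(\zeta)+N^{-M-1}\big(\cos(N\beta\cdot\zeta),0\big),
\]
or the same with the sine in place of the cosine. In both cases $\|g_N-g\|_{C^M}\to0$.

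Let $Z=v-N^{-M}\Psi_0$, so that $Z(0)=0$. Consider an interval of existence $[0,r']\subset[0,r_N]$ on which $\|\nabla Z(r)\|_\infty\le\epsilon(r)$. There $|\nabla v|\le C\epsilon(r)$. Since $\cM$ is real, \eqref{eq.v} and \eqref{approx} give
\[
|\partial_rZ-\cM Z|\le C_g(1+r)^2N^{-1}\epsilon(r)+C\epsilon(r)^2 .
\]
We split the source into two parts obeying these two bounds, and use Duhamel's formula.

For the first part, we apply Lemma \ref{lem.growth} with $\eps=\Lambda/(2M)$, so that $e^{\eps r_N}\le N^{1/2}$. Its contribution to $\|\nabla Z(r)\|_\infty$ is at most $C_g(1+r)^3N^{-1/2}\epsilon(r)$.

For the second part, we apply the lemma with $\eps=1/(2q)\le\Lambda/2$. Its contribution is at most
\[
C\epsilon(r)^2\int_0^\infty(1+t^{-1/2})\,e^{-\Lambda t/2}\,dt\le C_2\,\eta\,\epsilon(r),
\]
where $C_2$ depends only on $q,\sigma,\psi$.

Now fix $\eta=\min\{1,c_1/(4C_2)\}$. For large $N$ we obtain $\|\nabla Z(r)\|_\infty\le\frac{c_1}2\epsilon(r)$ on $[0,r']$. By continuity, the solution exists on $[0,r_N]$ and satisfies this bound there. Together with \eqref{lower}, this gives
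\[
|\nabla_1v^1(r_N,\by_*)|\ge c_1\eta/2 .
\]

\textbf{Step 3: the feedbacks.} For the data $g_N$, the feedbacks of the first team satisfy
\[
N^{-1/2}(\alpha^i)_{i\in I_1}=-p^1_1-\nabla_1v^1 .
\]
Let $\tau_N=r_N/N$, which tends to $0$. Between the times $0$ and $\tau_N$, the vector $p_1^1$ changes by at most $C_g\tau_N$. Also $|\nabla v(0)|\le CN^{-M}$. So for large $N$,
\[
\Big(\frac1N\sum_{i\in I_1}|\alpha^i(\tau_N,\bx_*)-\alpha^i(0,\bx_*)|^2\Big)^{1/2}>\frac{c_1\eta}4 .
\]
This proves the proposition with $\eps_q=c_1\eta/4$, which does not depend on $g$ or $M$. \qed

\appendix

\section{Proof of Proposition \ref{prop.comp}}\label{app.comp}

We use the Cauchy--Leray formula \cite[Chapter IV, \S3]{Ran}, in the following form. Let $D$ be a bounded convex domain with smooth boundary in a complex Hilbert space of finite dimension $J$. Let $\mathbf n$ be its outer unit normal, and let the inner product be linear in its first argument. There is a finite complex measure $\omega_D$ on $\partial D$ such that, for every $F$ holomorphic near $\ov D$,
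\begin{equation}\label{leray}
F(z)=\int_{\partial D}\frac{F(\zeta)}{\langle\zeta-z,\mathbf n(\zeta)\rangle^J}\,\omega_D(d\zeta),\qquad z\in D .
\end{equation}

We may assume that $\sup\|\Phi\|_s=1$.

\textbf{Step 1: reduction to finitely many modes.} For $n\ne0$, let $e_{l,n}\in E_{s'}$ have $e^{\ii n\cdot y}$ in its $l$-th slot and zero in the others. Then
\[
m_{\bx}=\sum_{l,n}b_{l,n}(\bx)\,e_{l,n},\qquad b_{l,n}(\bx)=\frac1{N_l}\sum_{i\in I_l}e^{-\ii n\cdot x^i}.
\]
We have $\|e_{l,n}\|_{-s'}=|n|^{-s'}$ and $\|b_{l,n}\|_s\le(1+C_0)|n|^s$. Since $s'-s>d$, we can choose $R\geq 1$ with
\begin{equation}\label{tail}
K(1+C_0)\sum_{|n|>R}|n|^{s-s'}\le\frac\delta{4e}.
\end{equation}
Let $\Pi$ be the projection onto the modes $|n|\le R$, and let $Z=\Pi\cP$. This is a compact convex set. By \eqref{tail}, $\|m-\Pi m\|_{-s'}\le\delta/4$ on $\cP$.

Let $Z'$ be the open $\delta/4$-neighborhood of $Z$ in $\Pi E_{s'}$. For $\zeta\in Z'$, the closed ball of radius $\delta/2$ about $\zeta$ lies in $\Omega_{s',\delta}$. So $\Phi(\zeta+\nu)=\sum_q\Phi_q(\zeta)[\nu,\dots,\nu]$ for $\|\nu\|_{-s'}<\delta/2$. By Cauchy's inequalities and polarization, the symmetric $q$-linear maps $\Phi_q(\zeta)$ have norm at most $(2e/\delta)^q$. Therefore
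\[
\Phi(m_{\bx})(\bx)=\sum_{q\ge0}\ \sum_{\substack{l_1,\dots,l_q\\|n_1|,\dots,|n_q|>R}}\Phi_q(\Pi m_{\bx})[e_{l_1,n_1},\dots,e_{l_q,n_q}](\bx)\prod_{j=1}^qb_{l_j,n_j}(\bx).
\]
It is now enough to prove that every bounded holomorphic $F:Z'\to\cA_s$ satisfies
\begin{equation}\label{finite}
\|F(\Pi m_{\bx})(\bx)\|_s\le C\sup_{Z'}\|F\|_s .
\end{equation}
Indeed, by \eqref{tail} and \eqref{finite}, the $q$-th term of the series then has norm at most $C2^{-q}$.

\textbf{Step 2: reduction to a resolvent bound.} Choose a smooth convex domain $D$ which contains the $\delta/8$-neighborhood of $Z$ and satisfies $\ov D\subset Z'$. By \eqref{leray} and the algebra property, \eqref{finite} follows if we show that
\begin{equation}\label{resolvent}
\big\|\langle\zeta-\Pi m_{\bx},\mathbf n(\zeta)\rangle^{-1}\big\|_s\le16/\delta\qquad\text{for all }\zeta\in\partial D .
\end{equation}
Fix $\zeta$, and write $\mathbf n=\mathbf n(\zeta)$. There are trigonometric polynomials $\chi_l$ of mean zero such that
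\[
\langle\Pi m,\mathbf n\rangle=\sum_l\int\chi_l\,dm^l,\qquad\|D^s\chi_l\|_2\le\|D^{s'}\chi_l\|_2\le1 .
\]
Since $D$ is convex and contains the $\delta/8$-neighborhood of $Z$,
\begin{equation}\label{support}
\sum_l\max\re\chi_l=\max_{z\in Z}\re\langle z,\mathbf n\rangle\le\re\langle\zeta,\mathbf n\rangle-\delta/8 .
\end{equation}

\textbf{Step 3: exponentials factorize.} By \eqref{sandwich}, as $\eps\downarrow0$,
\[
|1+\eps\chi_l|_s\le1+\eps(\max\re\chi_l+C_0\rho)+O(\eps^2).
\]
Writing $e^{t\chi_l}=\lim_n(1+t\chi_l/n)^n$, we get $|e^{t\chi_l}|_s\le\exp(t(\max\re\chi_l+C_0\rho))$ for $t\ge0$. Now
\[
e^{t\langle\Pi m_{\bx},\mathbf n\rangle}=\prod_l\prod_{i\in I_l}e^{t\chi_l(x^i)/N_l}
\]
is a product of functions of one variable. If $KC_0\rho\le\delta/16$, then \eqref{support} gives
\[
\big\|e^{-t\langle\zeta-\Pi m_{\bx},\mathbf n\rangle}\big\|_s\le e^{-t\delta/16}.
\]
Integrating over $t\in(0,\infty)$ proves \eqref{resolvent}. \qed

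\section{Proof of Lemma \ref{lem.growth}}\label{app.growth}

Write $\cM=\sigma\Delta+\sum_{a=1}^{2Nd}\mathsf B_a(\by)\partial_a$, with real $2\times2$ matrices $\mathsf B_a$. The vectors $e_l$ and the moments $\zeta_l(m_{\bx})$ are bounded, and are $C/N$-Lipschitz in $\by$. Hence
\begin{equation}\label{Bbounds}
\sum_a|\mathsf B_a(\by)|^2\le C,\qquad\sum_a|\mathsf B_a(\by)-\mathsf B_a(\by')|^2\le\frac{C_g}{N^2}|\by-\by'|^2 .
\end{equation}
The bound $\|\nabla e^{\sigma r\Delta}f\|_\infty\le Cr^{-1/2}\|f\|_\infty$ holds with the same constant in every dimension. By Duhamel's formula and Gronwall's lemma,
\[
\|e^{r\cM}f\|_\infty+\sqrt r\,\|\nabla e^{r\cM}f\|_\infty\le C\|f\|_\infty,\qquad0<r\le1 .
\]
By the semigroup property, it is therefore enough to find $R\ge1$, depending only on $\eps,q,\sigma,\psi$, such that for large $N$,
\begin{equation}\label{goal}
\|e^{R\cM}f\|_\infty\le e^{(\Lambda+\eps)R}\|f\|_\infty .
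\end{equation}

\textbf{Step 1: frozen coefficients.} Fix $\by_0$, let $m$ be the corresponding pair of empirical measures, and let $\cM_0$ be $\cM$ with its coefficients frozen at $\by_0$. The off-diagonal terms of $\cM_0$ involve only the two orthogonal directions $e_1$ and $e_2$. (If $e_l=0$, take any direction belonging to team $l$.) So $e^{R\cM_0}$ is the composition of a translation, a heat flow in the remaining directions, and a convolution in two variables. The kernel $k_R$ of this convolution has Fourier transform
\[
\hat k_R(\xi)=\exp\big(R(J_m(\xi)-\sigma|\xi|^2I)\big).
\]
By \eqref{symbol} and Duhamel's formula, for $R\geq1$ the derivatives of $\hat k_R$ of order at most two are bounded by
\[
CR^C(1+|\xi|)^C\,e^{\Lambda R}\,e^{-(\sqrt\sigma|\xi|-\sqrt\Lambda)^2}.
\]
Thus $\|k_R\|_{L^1(\R^2)}\le C\|\hat k_R\|_{H^2(\R^2)}\le CR^Ce^{\Lambda R}$. We fix $R$ so large that
\[
\|e^{R\cM_0}f\|_\infty\le\tfrac12e^{(\Lambda+\eps)R}\|f\|_\infty .
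\]

\textbf{Step 2: comparison.} Let $B$ be a Brownian motion in $\R^{2Nd}$, and put $Y_r=\by_0+\sqrt{2\sigma}B_r$. Define matrix processes by
\[
d\Gamma_r=\frac1{\sqrt{2\sigma}}\sum_a\Gamma_r\mathsf B_a(Y_r)\,dB^a_r,\qquad d\Gamma^0_r=\frac1{\sqrt{2\sigma}}\sum_a\Gamma^0_r\mathsf B_a(\by_0)\,dB^a_r,\qquad\Gamma_0=\Gamma^0_0=I .
\]
By It\^o's formula,
\[
e^{R\cM}f(\by_0)=\E[\Gamma_Rf(Y_R)],\qquad e^{R\cM_0}f(\by_0)=\E[\Gamma^0_Rf(Y_R)].
\]
By \eqref{Bbounds}, $\E|\Gamma_r^0|^4\le Ce^{Cr}$. Also $\E|Y_r-\by_0|^4\le CN^2r^2$. So It\^o's isometry, \eqref{Bbounds} and the Cauchy--Schwarz inequality give, for $r\le R$,
\[
\E|\Gamma_r-\Gamma_r^0|^2\le C\int_0^r\E|\Gamma_t-\Gamma^0_t|^2\,dt+\frac{C_gR^2e^{CR}}N .
\]
By Gronwall's lemma, $|e^{R\cM}f(\by_0)-e^{R\cM_0}f(\by_0)|\le C_ge^{CR}N^{-1/2}\|f\|_\infty$, uniformly in $\by_0$. Together with Step 1, this proves \eqref{goal} for large $N$. \qed

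\end{document}
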